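# Cooperative Networks With Mobile Nodes: Optimal Capacity Outage Rate and Outage Duration

Claude

*Autonomous unpublished manuscript*

*Abstract*—The average capacity outage rate (AOR) and the average capacity outage duration (AOD) describe how often a mobile network fails and for how long. For three single-relay protocols in Rayleigh fading, Zlatanov, Hadzi-Velkov, Karagiannidis, and Schober showed that these quantities decay with the signal-to-noise ratio (SNR) with slopes $-(d-1/2)$ and $-1/2$, where $d$ is the diversity gain. In this paper, we treat relay networks with arbitrary topology and numbers of antennas, under fading that may be correlated and Rician. We extend both laws, with exact constants, to a broad class of protocols. We then determine, with its exact constant, the smallest high SNR AOR that any protocol can achieve at a fixed rate. At arbitrary rates, we show that the optimal AOR is that of the cut-set bound up to a constant factor and a constant rate gap. We compute its exponent at every multiplexing gain for fully connected full-duplex networks and for fully connected single-antenna half-duplex networks. Finally, we characterize when the AOD has slope $-1/2$ and exhibit amplify-and-forward protocols for which it does not.

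*Index Terms*—Average outage duration (AOD), average outage rate (AOR), cooperative diversity, cut-set bound, diversity–multiplexing tradeoff.

## I. INTRODUCTION

The outage probability (OP) of cooperative transmission over slow fading channels is well understood at high SNR. Laneman *et al.* [2] found its asymptotics for amplify-and-forward (AF), decode-and-forward (DF), and selection decode-and-forward (SR) relaying. The diversity–multiplexing tradeoff [3] has been determined for many relay channels [4], [5], and the cut-set bound is achievable within a constant gap in every network [6], [7].

When the nodes move, outages form episodes in time, whose frequency and mean length are the AOR and the AOD. These have been computed for opportunistic relaying [8] and for multiantenna links [9]. Crossing rates of cascaded channels are studied in [10], [11]. The work closest to ours is that of Zlatanov *et al.* [1]. For AF, DF, and SR with one relay, independent Rayleigh fading, and a fixed rate, they proved that

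$$N\sim\mathsf n\,\rho^{-(d-1/2)},\qquad T\sim\mathsf t\,\rho^{-1/2}\tag{1}$$

where $N$ is the AOR, $T$ is the AOD, $\rho$ is the SNR, and the constants are explicit [1, Theorems 4–6, eqs. (53), (54)].

These results concern particular protocols, and we know of no earlier lower bound on the AOR that holds for all protocols. For the OP, such a bound follows at once from the cut-set bound; see, e.g., [12]. For the AOR it does not, because enlarging the outage set can merge outages and reduce their number.

In this paper, we obtain the following results.

1. Law (1) holds, with explicit constants, for threshold protocols in arbitrary networks (Theorem 1).
2. In every network, the smallest AOR over all protocols at a fixed rate is asymptotic to $\mathsf n^*\rho^{-(d_0-1/2)}$, where $d_0$ is the size of a minimum cut. We identify $\mathsf n^*$ (Theorem 2).
3. At every SNR and rate with cut-set OP at most $1/2$, the cut-set bound determines the optimal AOR up to constants (Theorem 3).
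4. A general formula replaces the exponent $d-1/2$ (Theorem 4). It gives the optimal AOR exponent of fully connected networks at every multiplexing gain (Theorem 5). It also shows that (1) can fail at a fixed rate (Theorem 6).

We regard the AOR as a weighted surface area, following the multidimensional Rice formula [13], which is applied to joint fading durations in [14]. Our lower bounds are in the spirit of the boxing inequality [15], and the constant $\mathsf n^*$ involves an anisotropic version of the minimizing hull of [16]. The use of singular value exponents is due to [3].

Section II describes the model, and Section III defines the AOR and AOD and gives two basic estimates. Section IV contains the main results, Section V gives examples, and Section VI concludes the paper. The longer proofs are in the appendixes.

## II. COOPERATIVE NETWORKS WITH MOBILE NODES

### A. System Model

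A network has finitely many nodes, including a source $S$ and a destination $D$. Each node has one or more antennas. A *link* is an ordered pair of antennas at different nodes. An arbitrary set of $n$ links is present, with gains $h\in\mathbb C^n\cong\mathbb R^{2n}$. Each antenna receives the superposition of its incoming signals plus independent unit-variance complex Gaussian noise. Each node has average power $\rho$ in every coding block. The relays are either all half-duplex or all full-duplex. As in [1], the blocks are long enough for coding and short enough for $h$ to be constant over a block.

A *cut* is a set of links whose removal leaves no directed path from $S$ to $D$. Let $d_0\ge1$ be the smallest size of a cut and $\mathcal M$ the family of cuts of that size. For a set $A$ of links, we write $h=(h_A,h_{A^c})$.

Let $C(h)$ be the capacity of the network when all nodes know $h$. We identify a *protocol* of rate $R>0$ with its outage set, which is any Borel set $O\subset\mathbb C^n$ such that $C(h)\ge R$ for $h\notin O$. This covers all relaying strategies, with any amount of channel knowledge.

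Throughout, $\varepsilon=\rho^{-1/2}$ and logarithms are to base 2. The symbol $\lesssim$ hides a constant independent of $\rho$, and $f\doteq\rho^{-a}$ means $\log f/\log\rho\to-a$. We write $|E|$ for the volume of a set $E$.

### B. Channel Model and Mobility of the Nodes

The process $h(t)$ is stationary. The pair $(h,\dot h)$ has a continuous positive density $q$ that satisfies, for some $c>0$,

$$q(h,v)\lesssim e^{-c(|h|+|v|)}.\tag{2}$$

We denote the density of $h$ by $p$. Every nondegenerate jointly Gaussian pair $(h,\dot h)$ is covered, so the links may be correlated and have line-of-sight components.

In the model of [1], the gains and their derivatives are all independent. The gain $h_e$ is Rayleigh with mean power $\Omega_e$, and each real component of $\dot h_e$ is zero-mean Gaussian with variance $\sigma_e^2=\pi^2\Omega_ef_e^2$. Here, $f_e^2$ is the sum of the squared maximum Doppler frequencies of the two end nodes.

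## III. CAPACITY OUTAGE RATE AND DURATION

### A. Definition of the AOR and AOD

The OP is $P(O)=\int_Op$. As in [1], the AOR is defined by Rice's formula, which for a general set reads

$$N(O)=\int_{\partial^*O}\psi(h,\nu)\,d\mathcal H,\qquad\psi(h,\xi)=\frac12\int|v\cdot\xi|\,q(h,v)\,dv.\tag{3}$$

Here, $\partial^*O$ is the reduced boundary, $\nu$ is its unit normal, $\mathcal H$ is surface measure, and the dot is the real inner product. The factor $1/2$ appears because half of the crossings are entries. We set $N(O)=\infty$ if $O$ does not have locally finite perimeter. For $O=\{G(h)\le G_0\}$, (3) is the level crossing rate [1, eq. (10)]. We write $N(O;U)$ for the part of the integral over $U$. The AOD is $T(O)=P(O)/N(O)$.

We use standard facts on sets of finite perimeter [17, Ch. 3]. In particular,

$$N(O)=\frac12\int dv\int q(h,v)\,d|D_v1_O|(h)\tag{4}$$

where the measure $|D_v1_O|$ is $|v|$ times the integral, over the lines parallel to $v$, of the counting measure on the jumps of $1_O$. It follows that $N(O\cup O')\le N(O)+N(O')$.

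To exclude sets that are always in outage, we define the optimal AOR as

$$N^*(\rho,R)=\inf\{N(O):\ O\text{ is a protocol of rate }R,\ P(O)\le1/2\}.$$

### B. Two Basic Estimates

We call a family of sets *tame* if it is definable, jointly with its parameters, in the real field with exponentiation. Thus, any condition built from finitely many arithmetic operations, logarithms, inequalities, and finite-dimensional optimizations is tame. This structure is o-minimal [18], which has the following consequences [19].

- A line meets a member of a tame family in a uniformly bounded number of intervals. Similarly, a definable function has a uniformly bounded number of monotone pieces on lines.
- A bounded definable integer-valued function of $\varepsilon$ is constant for all small $\varepsilon>0$.

*Lemma 1:* Let $O$ belong to a tame family, let $U$ be a Borel set, and let $U_\delta$ be its $\delta$-neighborhood, $0<\delta\le1$. Then

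$$N(O;U)\lesssim\int_{\partial^*O\cap U}e^{-c|h|}\,d\mathcal H\lesssim\frac1\delta\int_{U_\delta}e^{-c|h|}\,dh.$$

In particular, for $U_A=\{h:|h_e|\le B\varepsilon\text{ for all }e\in A\}$ with $B$ fixed,

$$P(U_A)\lesssim\varepsilon^{2|A|},\qquad N(O;U_A)\lesssim\varepsilon^{2|A|-1}.\tag{5}$$

The next lemma needs no tameness. Fix an open cube $Q$ centered at the origin, with sides parallel to the axes, such that $P(Q)\ge3/4$. Let $\Pi_k(O)$ be the measure of the set of lines parallel to the $k$th real axis that meet $O\cap Q$ in positive length.

*Lemma 2:* The following hold uniformly over all Borel sets $O$ with $P(O)\le1/2$.

a) $|O\cap Q|\lesssim N(O)^{2n/(2n-1)}$.

b) $\Pi_k(O)\lesssim N(O)$ for every $k$.

c) If the entries of a matrix $H$ are the gains of distinct links and $s_{\min}(H)$ is its smallest singular value, then $|O\cap Q\cap\{s_{\min}(H)\le\delta\}|\lesssim\delta N(O)$ for all $\delta>0$.

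*Proof of Lemmas 1 and 2:* See Appendix A.

## IV. ASYMPTOTIC BEHAVIOR OF AOR AND AOD

For a set $A$ of links, $y\in\mathbb C^{A^c}$, and a bounded set $E\subset\mathbb C^A$, define

$$\Phi_{A,y}(E)=\int_{\partial^*E}\psi\big((0,y),(\nu,0)\big)\,d\mathcal H.\tag{6}$$

This is an anisotropic perimeter, and it is homogeneous of degree $2|A|-1$ under dilation of $E$. Integrals over $y$ are omitted when $A^c$ is empty.

### A. Threshold Protocols

A tame family $O_\rho$ has the *threshold property of order $d\ge1$* if there is a $B$ such that every $h\in O_\rho$ has at least $d$ links with $|h_e|\le B\varepsilon$. For example, a tame protocol has this property with $d=d_0$ if it succeeds whenever all received SNRs along some path exceed a fixed level. For $|A|=d$, let

$$K_A(y)=\{x\in\mathbb C^A:\ (\varepsilon x,y)\in O_\rho\text{ for all small }\varepsilon\}.$$

Let $m_A(x,y,v)$ be the value, for small $\varepsilon$, of the number of jumps of $t\mapsto1_{O_\rho}((\varepsilon x,y)+\varepsilon tv)$ in the window $|x+tv_A|_\infty\le2B$.

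We call the family *regular* if the following holds for every such $A$ and almost every $y$. For bounded $x$, for $y'$ near $y$, and for small $\varepsilon$, the condition $(\varepsilon x,y')\in O_\rho$ is a fixed Boolean combination of finitely many inequalities $F_j(x,y',\varepsilon)\le0$. The $F_j$ are $C^1$ up to $\varepsilon=0$. The zero sets of the $F_j(\cdot,y,0)$ contain no critical points and meet one another in sets of zero area.

*Theorem 1:* If $O_\rho$ has the threshold property of order $d$, then $\rho^dP(O_\rho)\to\mathsf p$ and $\rho^{d-1/2}N(O_\rho)\to\mathsf n<\infty$, where

$$\mathsf p=\sum_{|A|=d}\int p(0,y)\,|K_A(y)|\,dy$$

$$\mathsf n=\frac12\sum_{|A|=d}\iiint_{x\perp v_A}|v_A|\,q((0,y),v)\,m_A(x,y,v)\,dx\,dy\,dv.\tag{7}$$

If $\mathsf p>0$, then $\mathsf n>0$ and $T(O_\rho)\sim(\mathsf p/\mathsf n)\rho^{-1/2}$. For a regular family,

$$\mathsf n=\sum_{|A|=d}\int\Phi_{A,y}(K_A(y))\,dy.\tag{8}$$

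*Proof:* See Appendix B.

For a protocol with $d=d_0$, the condition $\mathsf p>0$ is automatic by the cut-set bound.

### B. Optimal Outage Rate at a Fixed Rate

For $A\in\mathcal M$ and $x\in\mathbb C^A$, let $X$ be the matrix from the transmit antennas of $A$ to its receive antennas, with entries $x_e$ on $A$ and zeros elsewhere. Let

$$C_A(x)=\max_\Sigma\log\det(I+X\Sigma X^*)$$

where the maximum is over input covariances that give each node at most unit power. The set $K_A=\{x:C_A(x)\le R\}$ is a compact neighborhood of the origin. Define

$$\Lambda_A(y)=\inf\{\Phi_{A,y}(E):\ E\supset K_A,\ E\text{ bounded}\}.$$

*Theorem 2:* For every half-duplex or full-duplex network and every fixed $R>0$,

$$N^*(\rho,R)\sim\mathsf n^*\rho^{-(d_0-1/2)},\qquad\mathsf n^*=\sum_{A\in\mathcal M}\int\Lambda_A(y)\,dy\in(0,\infty).\tag{9}$$

The smallest OP is asymptotic to $\mathsf p^*\rho^{-d_0}$, where $\mathsf p^*=\sum_{A\in\mathcal M}|K_A|\int p(0,y)\,dy$. If all $K_A$ are convex, then $\Lambda_A(y)=\Phi_{A,y}(K_A)$. In that case, one family of protocols attains both optima, and its AOD is asymptotic to $(\mathsf p^*/\mathsf n^*)\rho^{-1/2}$.

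*Proof:* See Appendix C.

The lower bound in (9) assumes nothing about the shape of the outage set. It implies that every family of protocols with $P\lesssim\rho^{-d_0}$ has $T\lesssim\rho^{-1/2}$. Note also that $\mathsf n^*$ is the same for half-duplex and full-duplex relays.

### C. Cut-Set Bound at Arbitrary Rates

Let $\mathcal V$ range over the sets of nodes that contain $S$ but not $D$, and let $\tau$ range over the listen/transmit states of the relays. Full-duplex networks have a single state, in which all relays do both. Let $H_{\mathcal V,\tau}$ be the matrix from the transmitting nodes in $\mathcal V$ to the listening nodes outside $\mathcal V$. Set

$$\bar C(h)=\max_\lambda\min_{\mathcal V}\sum_\tau\lambda_\tau\log\det(I+\rho H_{\mathcal V,\tau}H_{\mathcal V,\tau}^*)$$

where $\lambda$ is a probability vector. By [7, Theorems 2.1–2.3 and Sec. VI], there is a $\kappa$, depending only on the numbers of nodes and antennas, such that $|C-\bar C|\le\kappa$. Let $W(R)=\{h:\bar C(h)<R\}$.

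*Theorem 3:* For every network and fading density, there is a $c_0>0$ such that, for all $\rho$ and $R$ with $P(W(R+\kappa))\le1/2$,

$$c_0\,N(W(R-\kappa))\le N^*(\rho,R)\le N(W(R+\kappa)).$$

*Proof:* The set $W(R+\kappa)$ is a protocol, which gives the upper bound. Every protocol $O$ contains $W=W(R-\kappa)$. The set $W$ is tame, open, and star-shaped about the origin, so $W\cap2^jQ\subset2^j(W\cap Q)$ for $j\ge0$. The lines parallel to the $k$th axis that meet $W\cap2^jQ$ therefore have measure at most $2^{j(2n-1)}\Pi_k(W)\le2^{j(2n-1)}\Pi_k(O)$. Each carries a bounded number of jumps. By Lemma 2b, the area of $\partial^*W\cap2^jQ$ is $\lesssim2^{j(2n-1)}N(O)$. Summing over dyadic shells with the weight in (2) gives $N(W)\lesssim N(O)$. ∎

### D. Diversity Gain and the General Exponent Law

Partition the links into blocks, each forming a full matrix; a single link is a $1\times1$ block. Let $s_j$ run over the singular values of all blocks, in increasing order within each block. If a block has dimensions $m\le m'$, its $i$th singular value receives the weight $w_j=m'-m+2i-1$. A vector $\alpha$ is *ordered* if it is nonincreasing within each block. Put

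$$\mathcal B(\alpha)=\{h:\ s_j^2\le\rho^{-\alpha_j}\text{ for all }j\}.$$

Let $\mathcal G$ be a nonempty compact set of nonzero ordered vectors with entries in $[0,1]$. We say that $O_\rho$ has *exponent set* $\mathcal G$ if, for every $\eta>0$ and all large $\rho$,

$$\bigcup_{\alpha\in\mathcal G}\mathcal B(\alpha+\eta)\subset O_\rho,\qquad O_\rho\cap\{|h|\le\log^2\rho\}\subset\bigcup_{\alpha\in\mathcal G}\mathcal B(\alpha-\eta)\tag{10}$$

where $\eta$ is added to, or subtracted from, each coordinate.

*Theorem 4:* If a tame family has exponent set $\mathcal G$, then $P\doteq\rho^{-d}$ and $N\doteq\rho^{-d_N}$, where

$$d=\min_{\alpha\in\mathcal G}w\cdot\alpha,\qquad d_N=\min_{\alpha\in\mathcal G}\Big(w\cdot\alpha-\frac12|\alpha|_\infty\Big).\tag{11}$$

The AOD exponent $d-d_N$ lies in $(0,1/2]$. It equals $1/2$ if and only if some minimizer of $w\cdot\alpha$ has a coordinate equal to 1. Moreover, all Borel sets $O'_\rho\supset O_\rho$ with $P(O'_\rho)\le1/2$ satisfy $N(O'_\rho)\ge\rho^{-d_N-o(1)}$.

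*Proof:* See Appendix D.

Thus, the AOD has slope $-1/2$ exactly when a dominant outage event drives some link or eigenmode down to the noise level.

### E. Outage Rate Versus Multiplexing Gain

Define $d_N^*(r)$ by $N^*(\rho,r\log\rho)\doteq\rho^{-d_N^*(r)}$. Let $d_{m,m'}(r)$ be the piecewise linear function through the points $(k,(m-k)(m'-k))$, $k=0,\dots,\min\{m,m'\}$. A network is *fully connected* if all possible links are present.

*Theorem 5:* Consider a fully connected network.

a) Let the relays be full-duplex. Let $L$ be the total number of antennas, and let $m$ be the smaller of the numbers of antennas at $S$ and at $D$. For $0<r<m$,

$$d_N^*(r)=d_{m,L-m}(r)-\tfrac12\min\{1,m-r\}.\tag{12}$$

b) Let all nodes have one antenna, with $M$ half-duplex relays, and let $0<r<1$. If $M\ge2$, then $d_N^*(r)=(M+\frac12)(1-r)$. If $M=1$, then

$$d_N^*(r)=\begin{cases}\frac32(1-r),&r\le\frac13\\[2pt]\frac52-\frac1{1-r},&\frac13\le r\le\frac12\\[2pt]1-r,&r\ge\frac12.\end{cases}\tag{13}$$

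*Proof:* See Appendix E.

With single antennas, (12) equals $(M+\frac12)(1-r)$. Hence, the half-duplex constraint lowers the AOR exponent precisely when $M=1$ and $r>1/3$. This loss is invisible in the OP, whose optimal exponent for one relay is $2(1-r)$ in both modes [5].

## V. EXAMPLES AND DISCUSSION

In Sections V-A and V-B, we use the Rayleigh model of [1].

### A. Variable-Gain AF With Several Relays

Consider $M$ relays in orthogonal slots with maximal ratio combining. Let $h_0$ be the direct link, and let $y_i,z_i$ be the two links of relay $i$. Outage occurs when

$$|h_0|^2+\sum_{i=1}^M\frac{|y_iz_i|^2}{|y_i|^2+|z_i|^2+1/\rho}\le G_0^2=\frac{2^{(M+1)R}-1}{\rho}.$$

This family is regular and has the threshold property of order $d=M+1$. The relevant sets $A$ consist of $h_0$ and one link of each relay, and each $K_A(y)$ is a ball. Equation (8) gives

$$N\sim\frac{G_0^{2d-1}}{\sqrt2\,\Gamma(d+\frac12)}\sum_A\frac{f[\sigma_e^2:e\in A]}{\prod_{e\in A}\Omega_e},\qquad f(s)=s^{d-1/2}\tag{14}$$

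where $f[\cdots]$ is a divided difference. Indeed, $\psi((0,y),(\nu,0))=p(0,y)(\sum_e\sigma_e^2|\nu_e|^2/2\pi)^{1/2}$. On the unit sphere, the vector $(|\nu_e|^2)$ is uniform on the simplex, so the Hermite–Genocchi formula evaluates (6).

For $M=1$, (14) is [1, eqs. (46), (C.23)]. For DF, the only relevant set $K_A(y)$ is a disk. For SR, the two relevant sets are a ball and a product of two disks. In these cases, (8) gives [1, eqs. (48), (50)].

### B. The Optimum in Closed Form

Consider a fully connected single-antenna network with $M\ge1$ relays. Let all links have mean power $\Omega$ and all nodes have maximum Doppler frequency $f_m$. The minimum cuts are those around $S$ and around $D$, so $d=d_0=M+1$. With $a=\sqrt{2^R-1}$, their sets $K_A$ are $\{\sum|x_e|^2\le a^2\}$ and $\{\sum|x_e|\le a\}$. Both are convex.

Their volumes are $\pi^da^{2d}/d!$ and $(2\pi)^da^{2d}/(2d)!$. Differentiating in $a$ gives the area of the first boundary and $1/\sqrt d$ times the area of the second. Theorem 2 therefore yields

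$$N^*\sim\sqrt\pi f_m\left[\frac2{M!}+\frac{2^{M+1}\sqrt{M+1}}{(2M+1)!}\right]\left(\frac{2^R-1}{\Omega\rho}\right)^{M+1/2}.\tag{15}$$

For one relay and $R=0.5$ b/s/Hz, the setting of the numerical examples in [1], the asymptotic AORs of AF and SR are about 5.1 and 5.6 times this optimum. The optimum uses channel knowledge at the transmitters.

### C. Protocols With a Different AOD Slope

Fix $k\ge3$. Join $S$ to $D$ by a chain of $k$ links, and add to each hop a two-link bypass through an extra relay. Route $i$ takes the bypass at hop $i$ and the chain elsewhere. The source sends the same codeword over all $k$ routes in separate slots. Each relay amplifies with unit gain, reduced when necessary to meet its power constraint, and $D$ applies maximal ratio combining.

*Theorem 6:* At any fixed rate, this protocol has

$$P\doteq\rho^{-k/(k-1)},\qquad T\doteq\rho^{-1/(2k-2)}.$$

*Proof:* For $|h|\le\log^2\rho$, the SNR of a route is $\rho^{1+o(1)}\prod_e|h_e|^2$, where the product is over its links. Take all blocks to be single links. Then (10) holds with

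$$\mathcal G=\Big\{\alpha\in[0,1]^n:\ \sum_{e\in\text{route }i}\alpha_e\ge1\text{ for all }i\Big\}.$$

For the second inclusion, choose $\alpha_e=\min\{1,\eta-\log|h_e|^2/\log\rho\}$.

Let $\mu=1/(2k-2)$. Adding the $k$ constraints with weights $2\mu$ gives $|\alpha|_1\ge2k\mu=1+2\mu$. If the largest coordinate lies on a bypass, the same weights give $|\alpha|_1-|\alpha|_\infty/2\ge1+2\mu$, because $2\mu\le1/2$. If it lies on the $i$th chain link, give route $i$ the weight $1-(k-2)\mu$ and every other route the weight $\mu$. That link then receives total weight $1/2$, and all other links receive at most 1. Hence $|\alpha|_1-|\alpha|_\infty/2\ge1+\mu$.

The vector equal to $2\mu$ on the chain and 0 elsewhere attains both minima. Thus, $d=1+2\mu$ and $d_N=1+\mu$ in Theorem 4. ∎

For $k=3$, the AOD has slope $-1/4$, even in independent Rayleigh fading. Consequently, some hypothesis such as the threshold property is needed for (1).

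## VI. CONCLUSION

We have determined the smallest high SNR AOR of an arbitrary relay network at a fixed rate, including its constant, and shown that the cut-set bound governs the AOR at growing rates as well. The slopes found in [1] hold for threshold protocols and are a special case of the exponent law (11). Two evaluations remain open. When a set $K_A$ is not convex, $\mathsf n^*$ is given only by a variational problem. For growing rates in networks outside Theorem 5, Theorem 3 characterizes the optimum, but we have no closed form for its exponent.

## APPENDIX A
## PROOFS OF LEMMAS 1 AND 2

The first inequality of Lemma 1 follows from (2). Surface measure on $\partial^*O$ is at most $\sum_k|D_k1_O|$, where $k$ runs over the real axes. A line parallel to an axis carries a bounded number of jumps. Each jump in $U$ is the center of a segment of length $2\delta$ in $U_\delta$, on which $e^{-c|h|}$ varies by a bounded factor. Integration over the lines proves Lemma 1, and $\delta=\varepsilon$ gives (5).

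For Lemma 2, note that $\psi(h,\nu)$ is bounded below for $h\in Q$ and $|\nu|=1$. Hence $\operatorname{Per}(O;Q)\lesssim N(O)$. Since $P(Q\setminus O)\ge1/4$ and $p$ is bounded, $|Q\setminus O|$ is bounded below. The relative isoperimetric inequality in $Q$ then gives

$$|O\cap Q|^{(2n-1)/(2n)}\lesssim N(O).$$

This proves a). As $|O\cap Q|\le|Q|$, it also gives $|O\cap Q|\lesssim N(O)$.

A line counted by $\Pi_k(O)$ either has a jump in $Q$ or has almost all of its segment in $Q$ inside $O$. Thus, $\Pi_k(O)\lesssim\operatorname{Per}(O;Q)+|O\cap Q|$, which proves b).

For c), put $g=s_{\min}(H)$. This function is Lipschitz. Where it is a simple nonzero singular value, its gradient is the outer product of two unit singular vectors. Hence $\sum_k|\partial_kg|\ge|\nabla g|=1$ almost everywhere. On each line, $g$ has a bounded number of monotone pieces, so the integral of $|\partial_kg|$ over $\{g\le\delta\}$ is $\lesssim\delta$. Therefore,

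$$|O\cap Q\cap\{g\le\delta\}|\le\sum_k\int_{O\cap Q\cap\{g\le\delta\}}|\partial_kg|\lesssim\delta\sum_k\Pi_k(O)\lesssim\delta N(O).\qquad∎$$

## APPENDIX B
## PROOF OF THEOREM 1

Define $U_A$ with $2B$ in place of $B$. The closure of $O_\rho$ lies in the union of the $U_A$ with $|A|=d$. Two distinct such sets overlap inside some $U_{A'}$ with $|A'|=d+1$. By (5), the overlaps contribute $O(\varepsilon^{2d+2})$ to $P$ and $O(\varepsilon^{2d+1})$ to $N$. We may thus treat each $A$ separately.

Substituting $h=(\varepsilon x,y)$ gives

$$P(O_\rho\cap U_A)=\varepsilon^{2d}\iint_{|x|_\infty\le2B}1_{O_\rho}(\varepsilon x,y)\,p(\varepsilon x,y)\,dx\,dy.$$

By tameness, the indicator is eventually constant for each $(x,y)$. Dominated convergence gives $\mathsf p$.

Next, fix $v$ with $v_A\ne0$, and use the coordinates $h=(\varepsilon x,y)+\varepsilon tv$ with $x\perp v_A$. The Jacobian is $\varepsilon^{2d}|v_A|$, and $D_v=\varepsilon^{-1}\partial_t$. Hence

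$$Z_\varepsilon(v):=\varepsilon^{1-2d}\int_{U_A}q(h,v)\,d|D_v1_{O_\rho}|=|v_A|\iint\sum_tq\big((\varepsilon x,y)+\varepsilon tv,v\big)\,dx\,dy$$

where the sum is over the jumps in the window. For this $v$, both $x$ and $t$ are bounded. The number of jumps is bounded and eventually equals $m_A(x,y,v)$. By (2) and dominated convergence,

$$Z_\varepsilon(v)\to|v_A|\iint q((0,y),v)\,m_A(x,y,v)\,dx\,dy.$$

Lemma 1 gives $Z_\varepsilon(v)\lesssim|v|e^{-c|v|}$ uniformly in $\varepsilon$. Integration over $v$ in (4) now proves (7) and $\mathsf n<\infty$.

If $\mathsf p>0$, then $|O_\rho\cap Q|\gtrsim\varepsilon^{2d}$ for a sufficiently large fixed cube $Q$. Every point of $O_\rho$ has a link with $|h_e|\le B\varepsilon$. Lemma 2c, applied to single links, gives $N(O_\rho)\gtrsim\varepsilon^{2d-1}$, so $\mathsf n>0$.

Finally, suppose the family is regular, and let all coordinates of $y$ be nonzero. For small $\varepsilon$, no jump occurs outside the smaller window $|x+tv_A|_\infty\le B$. Almost every line meets the limiting zero sets transversally and at distinct points. By the implicit function theorem, these crossings persist for small $\varepsilon$, in the same order, and no others appear. Thus, $m_A$ is the number of jumps of $1_{K_A(y)}$ on the line. Slicing as in (4) turns (7) into (8). ∎

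## APPENDIX C
## PROOF OF THEOREM 2

Write $d=d_0$. The function $\psi$ is continuous, and $\psi(h,\cdot)$ is a norm. Hence $\psi(h',\xi)/\psi(h,\xi)\to1$ as $h'\to h$, uniformly in $\xi\ne0$. It follows that $\Lambda_A$ is continuous. It is positive by the isoperimetric inequality and integrable by (2).

For $A\in\mathcal M$, let $\mathcal V$ be the set of nodes reachable from $S$ without using $A$. By minimality, $A$ is exactly the set of links leaving $\mathcal V$. Also by minimality, $D$ is reachable without using $A$ from the receiving node of each link of $A$. The cut-set bound gives $C(h)\le C_A(h_A/\varepsilon)$. The function $C_A$ is continuous and strictly increasing along rays, so $\{C_A=R\}$ is a null set. Thus, up to a null set, every protocol satisfies

$$O\supset\varepsilon K_A\times\mathbb C^{A^c},\qquad A\in\mathcal M.\tag{16}$$

*Converse.* It suffices to consider protocols with $P(O)\le1/2$ and $N(O)\le(\mathsf n^*+1)\varepsilon^{2d-1}$. By Lemma 2a, for every fixed large cube $Q$,

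$$|O\cap Q|=o(\varepsilon^{2d-1}).\tag{17}$$

Fix $\eta>0$. For each $A\in\mathcal M$, choose finitely many smooth functions $\chi_j\ge0$ with $\sum_j\chi_j\le1$ and small compact supports in $(\mathbb C\setminus\{0\})^{A^c}$. Choose them, and points $y_j$ in their supports, so that

$$\sum_ja_j\Lambda_A(y_j)\ge\int\Lambda_A-\eta,\qquad a_j=\int\chi_j.$$

Let $0\le\zeta\le1$ be a smooth cutoff on $\mathbb C^A$ that equals 1 near the origin. Put $\omega_j(x,y)=\zeta(x)\chi_j(y)$ and $\varphi_j=\psi((0,y_j),\cdot)$. If the supports are small enough, then $\psi(h,\cdot)\ge(1-\eta)\varphi_j$ on the support of $\omega_j$. If the supports of the cutoffs $\zeta$ are small enough, the functions $\omega_j$ belonging to different cuts have disjoint supports. Indeed, each minimum cut contains a link outside any other one. Therefore,

$$N(O)\ge(1-\eta)\sum_A\sum_j\int\omega_j\,\varphi_j(D1_O).\tag{18}$$

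Fix $A$ and $j$, and set $g=\omega_j1_O$ and $u(x)=\int g(x,y)\,dy$. Since $g$ has compact support, the image of the vector measure $Dg$ under the projection $(x,y)\mapsto x$ is $(Du,0)$. Convexity of $\varphi_j$, the product rule, and (17) give

$$\int\varphi_j\big((Du,0)\big)\le\int\varphi_j(Dg)\le\int\omega_j\,\varphi_j(D1_O)+o(\varepsilon^{2d-1}).$$

The function $u$ has compact support. By (16), it equals $a_j$ almost everywhere on $\varepsilon K_A$ for small $\varepsilon$. Thus, for $0<s<a_j$, the set $\{u>s\}$ is bounded and contains $\varepsilon K_A$ up to a null set. The coarea formula yields

$$\int\varphi_j\big((Du,0)\big)=\int_0^\infty\Phi_{A,y_j}(\{u>s\})\,ds\ge a_j\varepsilon^{2d-1}\Lambda_A(y_j).$$

Inserting this into (18) and letting $\eta\to0$ gives $\liminf\varepsilon^{1-2d}N^*\ge\mathsf n^*$.

*Achievability.* Put $x=h/\varepsilon$, and choose $B_0$ with $\log(1+B_0^2)>nR$. If some path has $|x_e|\ge B_0$ on all its links, hop-by-hop DF achieves rate $R$. Hence, whenever $C(h)<R$, the links with $|x_e|<B_0$ form a cut.

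Fix $b>1$. We claim that there is a $B_1\ge B_0$ such that $C(h)\ge R$ whenever, for some $A\in\mathcal M$,

$$|x_A|_\infty\le B_0,\qquad x_A\notin bK_A,\qquad|x_e|>B_1\ \text{ for all }e\notin A.$$

By compactness and strict monotonicity along rays, $C_A(x_A)\ge R+\gamma$ under these conditions, for some fixed $\gamma>0$. We combine decoding and compression, as in [20], in three phases that respect the half-duplex constraint.

1. The message is delivered to all transmitting nodes of $A$, one hop at a time, over links outside $A$.
2. These nodes jointly send a Gaussian codeword with the optimal covariance. Each receive antenna of $A$ applies a dithered scalar quantizer, which adds independent noise of variance $\theta$. The entropy of its output is bounded in terms of $B_0$ and $\theta$.
3. The quantizer outputs are delivered to $D$, one hop at a time, over links outside $A$.

Phases 1 and 3 need only a fraction $O(1/\log B_1)$ of the block. Gaussian noise is the worst case for Gaussian inputs. Phase 2 therefore supports the rate $C_A(x_A/\sqrt{1+\theta})$, which is at least $C_A(x_A)/(1+\theta)$ by concavity. Taking $\theta$ small and then $B_1$ large proves the claim.

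Now partition each $\mathbb C^{A^c}$ into finitely many small cubes and the exterior of a large cube. Call the parts $Y_{A,j}$. By continuity and (2), we can choose them, and bounded sets $E_{A,j}\supset K_A$, so that

$$\sum_j\int_{Y_{A,j}}\Phi_{A,y}(E_{A,j})\,dy\le\int\Lambda_A+\eta.$$

With $U_{A'}$ defined using $B_1$, the claim shows that

$$O=\bigcup_{A\in\mathcal M}\bigcup_j\big(b\varepsilon E_{A,j}\times Y_{A,j}\big)\ \cup\bigcup_{|A'|=d+1}U_{A'}\tag{19}$$

is a protocol. Indeed, if $C(h)<R$ and $h$ lies outside the last union, then at most $d$ links have $|x_e|\le B_1$. These links form a minimum cut $A$ with $|x_A|_\infty<B_0$, and so $x_A\in bK_A$.

The last union contributes $O(\varepsilon^{2d+1})$ to $N(O)$. The side walls $b\varepsilon E_{A,j}\times\partial Y_{A,j}$ contribute $O(\varepsilon^{2d})$. By subadditivity and dominated convergence,

$$\limsup\varepsilon^{1-2d}N(O)\le b^{2d-1}(\mathsf n^*+|\mathcal M|\eta).$$

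Since $P(O)\to0$, letting $b\to1$ and $\eta\to0$ proves (9).

The assertion on the OP follows from (16) and from (19) with $E_{A,j}=K_A$. If $K_A$ is convex, then $1_{K_A}$ has two jumps on almost every line that meets $K_A$. The indicator of a bounded superset has at least two jumps on such a line. By slicing, $K_A$ minimizes $\Phi_{A,y}$. Thus, (19) with $E_{A,j}=K_A$ and $b\to1$ sufficiently slowly attains both optima. ∎

## APPENDIX D
## PROOF OF THEOREM 4

For a block of dimensions $m\le m'$, Lebesgue measure induces on $\ell_i=s_i^2$ a density proportional to $\prod_i\ell_i^{m'-m}\prod_{i<j}(\ell_j-\ell_i)^2$. Bounding $\ell_j-\ell_i$ by $\ell_j$ gives the upper bound in

$$\rho^{-w\cdot\alpha}\lesssim|\mathcal B(\alpha)|\lesssim\rho^{-w\cdot\alpha}\qquad(\alpha\text{ ordered}).\tag{20}$$

The lower bound follows by restricting $\rho^{\alpha_i}\ell_i$ to $[(2i-1)/(2m),\,i/m]$.

By (2) and Lemma 1, the region $|h|\ge\log^2\rho$ contributes less than any power of $\rho$ to $P$ and $N$. By (10) and compactness, the rest of $O_\rho$ and of its boundary is covered by a fixed finite number of sets $\mathcal B(\alpha-2\eta)$ with $\alpha\in\mathcal G$. Together with the first inclusion in (10) and with (20), this gives $P\doteq\rho^{-d}$.

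For $\alpha\in\mathcal G$, put $\delta=\rho^{-|\alpha|_\infty/2}$. Singular values are 1-Lipschitz, so the $\delta$-neighborhood of $\mathcal B(\alpha-2\eta)$ lies in $2\mathcal B(\alpha-2\eta)$. Lemma 1 and (20) give

$$N(O_\rho;\mathcal B(\alpha-2\eta))\lesssim\rho^{-w\cdot\alpha+|\alpha|_\infty/2+O(\eta)}.$$

Conversely, $\mathcal B(\alpha+\eta)\subset O'_\rho\cap Q$ for large $\rho$. On this set, the block that contains the largest coordinate of $\alpha$ has $s_{\min}\le\delta$. Lemma 2c gives

$$N(O'_\rho)\gtrsim\delta^{-1}|\mathcal B(\alpha+\eta)|\gtrsim\rho^{-w\cdot\alpha+|\alpha|_\infty/2-O(\eta)}.$$

This applies to $O'_\rho=O_\rho$, because $d>0$. Letting $\eta\to0$ proves (11) and the last assertion. The statements on $d-d_N$ follow from (11) and $0<|\alpha|_\infty\le1$. ∎

## APPENDIX E
## PROOF OF THEOREM 5

We first identify the exponent sets. Put $\beta_j=\log(1+\rho s_j^2)/\log\rho$. Suppose that a rate function satisfies $I(h)/\log\rho=J(\beta)+o(1)$ uniformly for $|h|\le\log^2\rho$. Let $J$ be continuous, nondecreasing, and homogeneous of degree one. For $0<r<J(1,\dots,1)$, the sets $\{I<r\log\rho\pm\kappa\}$ have exponent set

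$$\mathcal G=\{\alpha\text{ ordered}:\ 0\le\alpha_j\le1,\ J(1-\alpha)\le r\}.\tag{21}$$

Indeed, on $\mathcal B(\alpha+\eta)$ we have $\beta_j\le(1-\eta)(1-\alpha_j)+o(1)$, which gives the first inclusion in (10). For the second, take $\alpha=1-(1-\eta/2)\beta$.

The objective defining $d_N$ is increasing in each coordinate, so links on which $I$ does not depend receive $\alpha_j=0$.

*Full-duplex networks.* The set $W(R\pm\kappa)$ is the union, over $\mathcal V$, of the outage sets of full matrices of dimensions $a\le L-a$. Here, $m\le a\le L/2$, and $a=m$ occurs. For one such matrix, $J(\beta)=\sum_i\beta_i$. The coefficients $w_1-\frac12,w_2,\dots,w_a$ are positive and increasing. The minimum in (11) is therefore obtained by raising $\alpha_1,\alpha_2,\dots$ to 1 in turn until their sum is $a-r$. Its value is

$$d_{a,L-a}(r)-\tfrac12\min\{1,a-r\}.$$

This is linear between integers, and at each integer $r\le m$ it is smallest for $a=m$. Subadditivity of $N$ applied to $W(R+\kappa)$ gives achievability of (12). The last assertion of Theorem 4, applied to a cut with $a=m$, gives the converse.

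*One half-duplex relay.* Let $x,y,z$ label the direct, source–relay, and relay–destination links. Optimizing the listening time in $\bar C$ gives

$$J(\beta)=\beta_x+\frac{uv}{u+v},\qquad u=(\beta_y-\beta_x)^+,\quad v=(\beta_z-\beta_x)^+$$

with $0/0=0$. By Theorems 3 and 4, $d_N^*$ is the value $d_N$ for (21).

Write $\Delta=1-r$ and $a=\alpha_x$. Lowering $\alpha_y$ and $\alpha_z$ to at most $a$ does not change $J$. We must therefore minimize $\frac52a-u-v$ over $0\le u,v\le a\le1$, subject to $uv/(u+v)\le a-\Delta$. For fixed $u+v$, spreading $u$ and $v$ apart decreases $uv/(u+v)$. If one of them reaches 0, the other can be raised to $a$. Hence we may take $v=a$.

The constraint then reads $a\ge\Delta$ and $\alpha_y\ge2a-a^2/\Delta$, and the objective becomes

$$a/2+(2a-a^2/\Delta)^+.$$

This is concave on $[\Delta,2\Delta]$ and increasing beyond. Its minimum over $[\Delta,1]$ is attained at $a=\Delta$ or at $a=\min\{1,2\Delta\}$. The first value is $3\Delta/2$. The second is $\Delta$ if $\Delta\le1/2$, and $5/2-1/\Delta$ otherwise. Comparing them gives (13).

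*Several half-duplex relays.* The converse follows from a). For achievability, we fix a schedule $\lambda$. For each $\mathcal V$, we bound the AOR of a tame set that contains the outage set of that cut at rate $R+\kappa$. The union of these sets is a protocol.

Given $\mathcal V$, assign to relay $i$ its link to $D$ if $i\in\mathcal V$, and its link from $S$ otherwise. Call this link *active* when relay $i$ transmits or listens, respectively. In each state, bound the log-determinant from below by $\log(1+\rho g^2)$, where $g$ is the largest modulus among the direct link and the active links. Let $\alpha_0$ be the exponent of the direct link and $\alpha_i$ that of the link assigned to relay $i$. The constraint in (21) becomes

$$1-r\le E_\lambda\min\{\alpha_0,\ \alpha_i:i\text{ active}\}=\int_0^{\alpha_0}\vartheta(t)\,dt$$

where $\vartheta(t)$ is the probability that all active links have $\alpha_i>t$. With $j(t)=\#\{i\ge1:\alpha_i>t\}$, we also have

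$$|\alpha|_1-\tfrac12|\alpha|_\infty\ge\int_0^{\alpha_0}\big(j(t)+\tfrac12\big)\,dt.$$

The cut therefore has AOR exponent at least $(M+\frac12)(1-r)$ provided that

$$j+\tfrac12\ge(M+\tfrac12)\,\vartheta.\tag{22}$$

For $M\ge3$, use the uniform schedule on all $2^M$ states, so that $\vartheta=2^{j-M}$. The sequence $(2j+1)2^{-j}$ begins $1,\frac32,\frac54,\frac78$ and decreases thereafter. Its minimum over $0\le j\le M$ is at $j=M$, which proves (22).

For $M=2$, let the relays alternate, with one transmitting while the other listens, for half of the time each. For the cuts around $S$ and $D$, we have $\vartheta=j/2$, and (22) holds. Each of the other two cuts has the value

$$I=\tfrac12\log(1+\rho|h_0|^2)+\tfrac12\log\det(I_2+\rho HH^*)$$

where $H$ is a full $2\times2$ matrix that has the direct gain $h_0$ as an entry. A perturbation of $h$ of size $\varepsilon$ changes $I$ by $O(1)$. Hence the $\varepsilon$-neighborhood of the outage set lies in $\{|h_0\det H|^2\lesssim\rho^{2r-3}\}$.

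For $0<s<1$, the integral $\int e^{-c|h|}|h_0\det H|^{-2s}\,dh$ is finite. To see this, integrate first over an entry of the diagonal of $H$ that does not contain $h_0$. The result is bounded by a constant times $|h_0h'|^{-2s}$, where $h'$ is the other entry of that diagonal, and this is integrable against the remaining weight. Markov's inequality and Lemma 1 now give $N\lesssim\rho^{1/2-s(3-2r)}$. Letting $s\to1$, the exponent is at least $\frac52-2r\ge\frac52(1-r)$.

In all cases, the OP of the protocol tends to zero, so it is admissible in the definition of $N^*$. ∎
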